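\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
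\newcommand{\rs}{\mathrm{rs}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Char}{\operatorname{char}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Harish-Chandra's regularity theorem modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Harish-Chandra's regularity theorem, an irreducible complex representation of a reductive $p$-adic group is determined by the values of its character at regular semisimple elements. We prove the same over any algebraically closed field of characteristic $\ell\neq p$ not dividing the order of the Weyl group, whether or not $\ell$ is banal. The result holds for all reductive groups and their covers of degree prime to $p$, over local fields of any characteristic, provided $p$ is large compared with the rank. For split groups and for the metaplectic group, the condition on $\ell$ is also necessary. We deduce an integral form of the Weyl integration formula and the integrality of endoscopic transfer on Lie algebras.
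\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$ whose residue field has $q$ elements and characteristic $p$, and let $W$ be its absolute Weyl group. The purpose of this paper is to determine when a modular representation of $G$, or of a cover of $G$, can be recognised from its character on the regular semisimple set. Consider a topological central extension
\[
1\longrightarrow A\longrightarrow \Gt\longrightarrow G\longrightarrow 1
\]
with $A$ finite of order prime to $p$. The basic examples are $G$ itself and the metaplectic group $\Mp_{2n}(F)$. For an algebraically closed field $R$ of characteristic $\ell\neq p$, we write $\Irr_R(\Gt)$ for the set of classes of irreducible admissible $R$-representations. The trace-character $\tr_\pi$ of $\pi\in\Irr_R(\Gt)$ is a distribution. On the preimage $\Gt_\rs$ of the regular semisimple set, it is given by a locally constant function
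\[
\Theta_\pi:\Gt_\rs\longrightarrow R.
\]
We say that $p$ is \emph{large} if it exceeds a constant depending only on the absolute rank of $G$. In particular this constant does not depend on $\ell$, on $F$ or on the representations.

\begin{theorem}\label{T:main}
Assume that $p$ is large.
\begin{enumerate}[(a)]
\item If $\ell\nmid|W|$, then the functions $\Theta_\pi$, for $\pi\in\Irr_R(\Gt)$, are linearly independent. In particular $\Theta_\pi$ determines $\pi$.
\item If $\ell$ divides $|W|$, and $\Gt$ is a split reductive group or $\Mp_{2n}(F)$, then they are linearly dependent. For $\Mp_{2n}(F)$ there is already a relation among genuine representations.
\end{enumerate}
\end{theorem}

For $R=\C$, part (a) follows from the local integrability of characters. This is due to Harish-Chandra \cite{hc} when $\Char F=0$, to Li \cite{li} for covers over such fields, and to Cluckers, Gordon and Halupczok \cite{cgh} for reductive groups in large positive characteristic. Integrability has no meaning when $\ell>0$. In their work on the MVW involution of $\Mp_{2n}(F)$, Takeda and Trias \cite{tt} point to the lack of a modular regularity theorem as the reason why every conjugacy class has to be examined. Theorem \ref{T:main} supplies such a theorem. The closest earlier result is the following.

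\begin{theo*}[{Vign\'eras--Waldspurger \cite[D.4]{vw}, Tsai \cite[\S3]{tsai2}}]
Suppose that $\Char F=0$ and $\Gt=G$. If $\ell$ is large enough, then $\tr_\pi$ is determined by $\Theta_\pi$. It suffices that $q^{2m}\neq1$ in $R$ for $0<m\leq\dim G^{\mathrm{der}}$.
\end{theo*}

The explicit condition is Tsai's, who also treats $\Char F>0$ under some hypotheses. Vign\'eras and Waldspurger observed that the statement fails for $\GL_2$ and $\ell=2$. The condition on $q$ reflects the classical argument: a nilpotent orbital integral and the Fourier transform of one are homogeneous of different degrees. When $q$ has small order modulo $\ell$, these degrees can no longer be told apart, and this is the range in which modular representations differ most from complex ones. Theorem \ref{T:main} shows that the order of $q$ modulo $\ell$ plays no role. On the other hand, we do not treat small $p$, where the theorem just quoted still applies, and we do not make the bound on $p$ explicit.

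We prove (a) for distributions with values in an arbitrary module. This gives two further results, which also concern characteristic zero. The first replaces the Weyl integration formula by a finite sum with no denominators other than $p$ and $|W|$. Haar measures are always normalised so that open pro-$p$ subgroups have volume in $p^\Z$.

\begin{theorem}\label{T:weyl}
Assume that $p$ is large. Let $\rho\geq0$ and $f\in C_c^\infty(\Gt,\Z[\frac1{p|W|}])$. There exist $\gamma_1,\dots,\gamma_m\in\Gt_\rs$ and $a_1,\dots,a_m\in\Z[\frac1{p|W|}]$ such that
\[
\tr_\pi(f)=a_1\Theta_\pi(\gamma_1)+\dots+a_m\Theta_\pi(\gamma_m)
\]
for every $R$ in which $p|W|$ is invertible and every admissible $R$-representation $\pi$ of depth at most $\rho$.
\end{theorem}

\begin{theorem}\label{T:transfer}
Assume that $p$ is large and $\Char F=0$. Let $G'$ be an endoscopic group of $G$, with transfer factors normalised to be roots of unity. Every test function on $\operatorname{Lie}G$ with values in $\overline\Z[\frac1{p|W|}]$ has a transfer to $\operatorname{Lie}G'$ with values in the same ring.
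\end{theorem}

The paper is organised as follows. In Section \ref{S:adm} we set up semisimple descent with arbitrary coefficients. It reduces the three theorems to an uncertainty principle on the nilpotent cone. Put $\Lambda=\Z[1/p,\mu_{p^\infty}]$.

\begin{proposition}\label{P:key}
Assume that $p$ is large and that $G$ is simply connected and absolutely almost simple, with Lie algebra $\g$ and nilpotent cone $\cN$. There is a finite set $\cB\subset C_c^\infty(\g,\Lambda)$ of functions whose Fourier transforms vanish on $\cN$, with the following property. If $T$ is an invariant distribution on $\g$ with values in a $\Lambda[1/|W|]$-module, supported on $\cN$ and vanishing on $\cB$, then $T=0$.
\end{proposition}

Section \ref{S:nilp} proves this proposition. On Moy--Prasad cosets of depth zero, $T$ has to be given by Lusztig's cuspidal functions. These are supported on nilpotent elements together with their Fourier transforms, so depth zero yields no contradiction. We then lower the depth, moving in the building along the cocharacters of the cuspidal orbits, until the Moy--Prasad quotient jumps for the first time. At that point the hypotheses give a linear relation modulo $\ell$ between the trace functions of distinct local systems with monodromy of order prime to $\ell$, which is impossible. Section \ref{S:reg} deduces the theorems.

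Let us mention the origin of these tools. The descent is Harish-Chandra's \cite{hc}, and our notion of admissibility is a variant of that of Howe and Harish-Chandra. Moving cosets along $\mathfrak{sl}_2$-cocharacters is the technique of Waldspurger and DeBacker \cite{db1,db2}. Cuspidal functions at the vertices of the building play a similar role, over $\C$, in \cite{wal2}. The case of $\GL_n$, where our condition is the condition $\ell>n$ of \cite{vig2}, is much easier because all nilpotent orbits are Richardson, and we claim no novelty there. Finally, modular representations also have Brauer characters, with values in characteristic zero \cite{dat,tsai1}. We deal only with the $R$-valued trace.

\section*{Notation and assumptions}

We write $k$ for the residue field and $\varpi$ for a uniformiser of $F$, and we identify $F$-groups with their rational points. We fix a character $\psi:F\to\Lambda^\times$ which induces a non-trivial character of $k$. A \emph{distribution} on $\cX$ with values in a $\Lambda$-module $M$ is a linear map $C_c^\infty(\cX,\Lambda)\to M$.

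From now on $p$ is large. Then all tori of $G$ are tame, Jordan decompositions exist over $F$, and every unipotent or nilpotent element of a connected semisimple centraliser is contracted to the origin by an $F$-cocharacter of that centraliser \cite{mcn}. The usual theory of $\mathfrak{sl}_2$-triples applies over $F$ and over $k$ \cite[Chap.~5]{carter}.

For $x$ in the building, $G_{x,r}$ and $\g_{x,r}$ are the Moy--Prasad filtrations, $\sG_x$ is the connected reductive quotient, $\sg_x$ is its Lie algebra, and
\[
V_{x,r}=\g_{x,r}/\g_{x,r+}.
\]
An element of $V_{x,r}$ is \emph{degenerate} if, as a coset, it meets $\cN$. The degenerate elements of $V_{x,0}=\sg_x$ are the nilpotent ones. We fix a non-degenerate invariant form on $\g$ which induces perfect pairings $V_{x,r}\times V_{x,-r}\to k$ \cite[Prop.~4.1]{ar}, and we use it to define Fourier transforms. Over $k$ these are unnormalised sums. We put
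\[
\cS(\g)=\{\beta\in C_c^\infty(\g,\Lambda)\ :\ \hat\beta|_\cN=0\}.
\]

An element $u\in G$ is \emph{topologically unipotent} if $u^{p^m}\to1$. It then lies in an open pro-$p$ subgroup, and it has a unique topologically unipotent lift $u^*\in\Gt$ because $p\nmid|A|$. The map $u\mapsto u^*$ commutes with conjugation and is a continuous homomorphism on every pro-$p$ subgroup. We use it to view such subgroups inside $\Gt$.

\section{Admissible distributions}\label{S:adm}

In this section $\cX$ is either $\Gt$ or the additive group $\g$. In both cases $G$ acts by conjugation, and we write the group law multiplicatively. Distributions take values in a fixed $\Lambda$-module $M$, on which $|W|$ need not be invertible.

\subsection{Definition}
Choose an analytic chart $c$ from a neighbourhood of $0$ in $\g$ to a neighbourhood of $1$ in $\cX$, with $c(0)=1$ and $dc_0=\mathrm{id}$. For $\beta\in C_c^\infty(\g,\Lambda)$, $g\in\cX$ and $n\gg0$, define a function supported near $g$ by
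\[
\beta_{g,n}\big(g\,c(\varpi^nY)\big)=\beta(Y).
\]
Let $\Phi$ be an analytic local isomorphism. At the scale $\varpi^n$, it differs from its differential by $O(\varpi^{2n})$. Since $\beta$ is invariant under a lattice, we have
\begin{equation}\label{E:lin}
\beta_{g,n}\circ\Phi^{-1}=(\beta\circ d\Phi_g^{-1})_{\Phi(g),n}\qquad(n\gg0),
\end{equation}
locally uniformly in $g$. In particular $\beta_{g,n}$ does not depend on $c$ for $n\gg0$.

\begin{defi}
A distribution $D$ on an open subset $\Omega$ of $\cX$ is \emph{admissible} if, for every $\beta\in\cS(\g)$ and every compact $C\subset\Omega$, there is $n_0$ such that $D(\beta_{g,n})=0$ for all $g\in C$ and $n\geq n_0$.
\end{defi}

Fix a homomorphism $\Lambda\to R$. For $r>0$, each $\xi\in V_{y,-r}$ defines a character $\theta_\xi$ of $G_{y,r}/G_{y,r+}\simeq V_{y,r}$. A representation has \emph{depth at most $\rho$} if it contains no $\theta_\xi$ with $\xi$ non-degenerate and $r>\rho$. Every irreducible representation has this property for some $\rho$, by \cite{mp} and \cite[II.5]{vig}. The intertwining argument given there involves only pro-$p$ subgroups and their conjugates, so it applies to $\Gt$.

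\begin{lem}\label{L:trace}
Let $\beta\in\cS(\g)$ and $\rho\geq0$. There is $n_0$, depending only on $\beta$ and $\rho$, such that $\pi(\beta_{g,n})=0$ for all $g\in\Gt$, all $n\geq n_0$ and all $\pi$ of depth at most $\rho$. In particular $\tr_\pi$ is admissible for $\pi\in\Irr_R(\Gt)$.
\end{lem}

\begin{proof}
Every non-nilpotent element of $\g$ lies in a non-degenerate coset \cite[\S3.3]{ad}. By partitioning the support of $\hat\beta$, we may assume that it lies in one such coset $\xi\in V_{y,-r}$. Then
\[
\beta(Y+Y')=\psi(-\langle\xi,Y'\rangle)\,\beta(Y)\qquad(Y'\in\g_{y,r}).
\]
The group law is additive up to $O(\varpi^{2n})$. So for $n\gg0$, the function $\beta_{g,n}$ transforms on the right under $G_{y,r+n}$ by the inverse of $\theta_{\varpi^{-n}\xi}$. Hence $\pi(\beta_{g,n})$ factors through the projection to the $\theta_{\varpi^{-n}\xi}$-isotypic space, which is zero if $r+n>\rho$.
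\end{proof}

\subsection{Semisimple descent}
Let $D$ be an admissible invariant distribution on $\cX$. Let $s\in\cX$ be semisimple; in $\Gt$ this means that its image in $G$ is. Let $H$ be the connected centraliser of this image (or of $s\in\g$), and write $\g=\m\oplus\h$ with $\m=\h^\perp$. Let $\cX_H$ be the preimage of $H$ in $\Gt$, or $\h$. For $h\in\cX_H$, let $a_h$ be the endomorphism $\Ad(h)^{-1}-1$, or $-\ad(h)$, of $\m$. The set $\Omega\subset\cX_H$ where $a_h$ is invertible is an open neighbourhood of $s$, and
\[
G\times\Omega\longrightarrow\cX,\qquad(g,h)\mapsto{}^gh,
\]
is a submersion. Integration along its fibres preserves $\Lambda$-valued test functions, because a submersion is locally a projection and Jacobians have absolute value in $q^\Z$. So we can pull $D$ back. The pullback is invariant under left translation in $G$, and therefore has the form $dg\otimes D_H$. The distribution $D_H$ on $\Omega$ is $H$-invariant, and its support is $\Omega\cap\supp D$.

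\begin{lem}\label{L:descent}
The distribution $D_H$ is admissible.
\end{lem}

\begin{proof}
Fix $h_0\in\Omega$ and a chart $c$ for $G$. The map $\Phi(Y,h)={}^{c(Y)}h$ from $\m\times\Omega$ to $\cX$ is an isomorphism near $(0,h_0)$, and its differential at $(0,h)$ is $a_h\oplus\mathrm{id}$. There is $\kappa\in p^\Z$ such that, for $\alpha$ supported near $0$ and $f$ supported near $h_0$,
\begin{equation}\label{E:slice}
D\big((\alpha\otimes f)\circ\Phi^{-1}\big)=\kappa\cdot\Big(\int_\m\alpha\Big)\cdot D_H(f).
\end{equation}
Indeed, $G$ is locally $c(\m)\times H$, and it suffices to apply the definition of $D_H$ to $\alpha\otimes1_K\otimes f$, where $K\subset H$ is a small open pro-$p$ subgroup fixing $f$.

Let $\beta\in\cS(\h)$. The support of $\hat\beta$ is compact and disjoint from the closed set $\cN$. So $1_L\otimes\beta\in\cS(\g)$ for a large enough lattice $L\subset\m$. By \eqref{E:lin} and \eqref{E:slice}, for $h$ near $h_0$ and $n\gg0$, the element $D_H(\beta_{h,n})$ is a power of $p$ times $D((1_L\otimes\beta)_{h,n})$. This is zero for $n\gg0$, uniformly in $h$.
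\end{proof}

\begin{cor}\label{C:function}
On $\cX_\rs$, the distribution $D$ is given by a locally constant function $\Theta_D:\cX_\rs\to M$.
\end{cor}

\begin{proof}
If $s$ is regular, then $H$ is a torus, and $\cS(\h)$ consists of the functions of integral zero. Apply Lemma \ref{L:descent} to the functions $1_{v+\varpi L}-1_{\varpi L}$, where $L\subset\h$ is a lattice and $v\in L$. Near $s$, the mass of each small ball is then divided equally among its sub-balls of the next size. So $D_H$ is locally a multiple of the Haar measure, and we conclude by \eqref{E:slice}.
\end{proof}

\subsection{Reduction to the nilpotent cone}

\begin{prop}\label{P:reduction}
Let $D\neq0$ be an admissible invariant distribution on $\cX$ with $\Theta_D=0$. There is a simply connected absolutely almost simple group $H_1$ over a finite extension of $F$, of rank at most that of $G$ and with Weyl group embedding in $W$, with the following property. For every finite set $\cB\subset\cS(\h_1)$, some non-zero invariant distribution supported on the nilpotent cone of $\h_1$ vanishes on $\cB$.
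\end{prop}

\begin{proof}
We first treat $\cX=\Gt$. Every element of $\Gt$ can be written $su^*$, where $s$ is semisimple and $u$ is a unipotent element of the connected centraliser $H$ of its image. The commutator with $s$ is a continuous homomorphism $H\to A$. If a cocharacter $\lambda$ of $H$ contracts $u$, then $\lambda^{|A|}$ centralises $s$. So $s$ lies in the closure of the class of $su^*$. Thus $\supp D$ contains the semisimple parts of its elements.

Choose a semisimple $s\in\supp D$ with $\dim H$ minimal. Since $\Theta_D=0$, the group $H$ is not a torus. Choose an \'etale central isogeny $H_1\times H_2\to H$ with $H_1$ simply connected and almost $F$-simple. Let $U$ be the set of topologically unipotent $h\in H_1\times H_2$ with $sh^*\in\Omega$, where $h^*$ is the lift of the image of $h$. It is an open invariant neighbourhood of $1$. Pull $D_H$ back along the local isomorphism $h\mapsto sh^*$. We obtain an admissible distribution $D'$ on $U$, with $1\in\supp D'$. It is invariant under conjugation by unipotent elements of $H_1$, since these commute with $s$.

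Let $h=(h_1,h_2)\in\supp D'$, with semisimple part $h_{\mathrm{ss}}$. Then $sh_{\mathrm{ss}}^*\in\supp D$. The centraliser of this element in $\g$ lies in $\h$, because $sh^*\in\Omega$. By minimality it equals $\h$, so $h_{\mathrm{ss}}$ is central. Its component in $H_1$ is topologically unipotent and of order prime to $p$, hence trivial. Therefore $h_1$ is unipotent.

Choose a compact open neighbourhood $U_1\times U_2\subset U$ of $1$ and $\alpha\in C_c^\infty(U_2,\Lambda)$ such that $D_1=D'(\,\cdot\otimes\alpha)$ is non-zero on $U_1$. The distribution $D_1$ is defined on the union of the conjugates of $U_1$, which contains the unipotent set, and it is supported on the unipotent set. It is $H_1$-invariant. Indeed, if $H_1$ is isotropic then it is generated by its unipotent elements \cite{pr}, and otherwise $D_1$ is supported at $1$.

Let $\beta\in\cS(\h_1)$ and let $L\subset\h_2$ be a lattice. Then $\beta\otimes1_L\in\cS(\h)$. For $n\gg0$, the function $\alpha$ is a linear combination of the $(1_L)_{h_2,n}$ with $h_2\in U_2$. Admissibility of $D'$ gives $D_1(\beta_{1,n})=0$ for $n\gg0$.

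There is an equivariant map $H_1\to\h_1$, with identity differential at $1$, which identifies the unipotent variety with the nilpotent cone \cite[\S9.3]{br}. It carries $D_1$ to a non-zero invariant distribution $T$ on the nilpotent cone. By \eqref{E:lin}, the distribution $\beta\mapsto T(\beta(\varpi^{-n}\,\cdot))$ vanishes on $\cB$ for $n\gg0$. Finally, $H_1$ is the restriction of scalars of an absolutely almost simple group, and $\cS(\h_1)$ is the same over either field.

For $\cX=\g$, take $U=\{Y\in\h:s+Y\in\Omega\}$ and argue in the same way, without the lifts and without the map $H_1\to\h_1$.
\end{proof}

\section{Distributions on the nilpotent cone}\label{S:nilp}

This section proves Proposition \ref{P:key}. We first establish some facts over the residue field, and then recall DeBacker's description of degenerate cosets.

In \S\ref{SS:traces} and \S\ref{SS:cusp} we fix a prime $\ell\neq p$, an embedding $\Lambda\subset\Zl$, and an isomorphism $\Ql\simeq\C$ for taking absolute values. A bar over a $\Zl$-valued function denotes its reduction to $\Fl$. We use the same letter for a $k$-vector space and its affine space.

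The word \emph{bounded} and the symbol $O(\cdot)$ refer to bounds depending only on the rank of $G$. Over $\bar k$, the varieties and coverings to which we apply Lemma \ref{L:cheb} are built from reductive groups of bounded rank and representations with bounded dimension and weights. They are described, on boundedly many charts, by boundedly many equations of bounded degree. So their total compactly supported Betti numbers are bounded \cite{katz}.

\subsection{Trace functions modulo $\ell$}\label{SS:traces}

\begin{lem}\label{L:cheb}
For every $B$ there is $q_0$ such that the following holds when $q\geq q_0$. Let $\sX$ be a smooth geometrically connected $k$-variety of dimension $d$. Let $\sY\to\sX_{\bar k}$ be a connected \'etale Galois covering of degree prime to $\ell$, whose degree and total Betti number are at most $B$. Let $\cE_1,\dots,\cE_m$ be lisse $\Ql$-sheaves on $\sX$ which are trivial on $\sY$, geometrically irreducible and pairwise geometrically non-isomorphic, with trace functions $t_i$. If $S\subset\sX(k)$ has at most $Bq^{d-1}$ elements, then $\bar t_1,\dots,\bar t_m$ are linearly independent on $\sX(k)\setminus S$.
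\end{lem}

\begin{proof}
Let $E_i$ be the representation of $\pi_1(\sX)$ given by $\cE_i$. Its traces lie in $\Zl$, by compactness. Let $\Gamma$ be the image of $\pi_1(\sX_{\bar k})$ in $\prod_i\GL(E_i)$, and let $\sigma$ be the image of a lift of Frobenius. The group $\Gamma$ is the Galois group of a quotient $\sY_0$ of $\sY$.

Each $g\in\Gamma\sigma$ defines a $k$-form of $\sY_0$ whose rational points lie over points of $\sX(k)$ with Frobenius conjugate to $g$. This form has at least $q^d-Bq^{d-1/2}$ rational points \cite{del}, and at most $B^2q^{d-1}$ of them lie over $S$. So for large $q$, every $g\in\Gamma\sigma$ is conjugate to the Frobenius of a point outside $S$.

A relation between the $\bar t_i$ outside $S$ therefore holds between the reduced characters of the $E_i$ on all of $\Gamma\sigma$. But Schur's lemma gives
\[
\frac1{|\Gamma|}\sum_{g\in\Gamma\sigma}\tr(g\,|\,E_i)\tr(g^{-1}\,|\,E_j)=\tr\big(\sigma\,|\operatorname{Hom}_\Gamma(E_j,E_i)\big)=\delta_{ij},
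\]
and this identity can be reduced modulo $\ell$. So the relation is trivial.
\end{proof}

\subsection{Cuspidal functions}\label{SS:cusp}
Let $\sG\neq1$ be a connected reductive $k$-group of rank at most that of $G$, with a non-degenerate invariant form on its Lie algebra $\sg$. Assume that $\ell$ does not divide the order of its Weyl group. Then $\ell$ does not divide the order of the component group $A(\sO)$ of any nilpotent orbit $\sO$ of $\sG$ or of a Levi subgroup. Indeed, a prime factor of that order is bad or divides the index of connection of the group in question.

A \emph{pair} $\iota=(\sO,\cE)$ consists of a nilpotent orbit over $\bar k$ and an irreducible equivariant local system on it. Let $\mathrm{IC}_\iota$ be its intersection complex. Lusztig attaches to $\iota$ a Levi subgroup $\sM$ and a cuspidal pair $(\sO_0,\cE_0)$ for $\sM$, and $\iota$ is cuspidal exactly when $\sM=\sG$. We use the following results of \cite{lu1,lu2,lu3}; see also \cite{let}.

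\begin{enumerate}[(L1)]
\item Let $\mathsf z$ be the centre of $\operatorname{Lie}\sM$, and let $\mathsf z^\circ$ be the set of its elements with centraliser $\operatorname{Lie}\sM$. Up to shift, the Fourier transform of $\mathrm{IC}_\iota$ is the intersection complex of an irreducible local system on the smooth irreducible stratum $\sX_\iota=\sG\cdot(\mathsf z^\circ+\sO_0)$. This local system is a summand of the one induced from $\cE_0$. In particular, for $e_0\in\sO_0$, it is trivial on the Galois covering
\[
\sG/Z_\sM(e_0)^\circ\times\mathsf z^\circ\longrightarrow\sX_\iota,
\]
which has degree $|N_\sG(\sM)/\sM|\cdot|A(\sO_0)|$.
\item If $\sG$ is semisimple and $\iota$ is cuspidal, then $\sO$ is distinguished, $\mathrm{IC}_\iota$ vanishes outside $\sO$, and $\mathrm{IC}_\iota$ is isomorphic to its Fourier transform up to shift.
\end{enumerate}

For each Frobenius-stable pair, choose a $k$-structure on $\cE$ whose Frobenius eigenvalues are roots of unity. Let $\chi_\iota:\sg(k)\to\Zl$ be the trace function of $\mathrm{IC}_\iota$, shifted so that it extends that of $\cE$. In the situation of (L2), we call $\chi_\iota$ a \emph{cuspidal function}. It satisfies $\hat\chi_\iota=\gamma\, q^{\dim\sg/2}\chi_\iota$ with $\gamma^4=1$.

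The next lemma is a modular version of a theorem of Lusztig \cite{lu3}.

\begin{lem}\label{L:biorbital}
Let $\varphi:\sg(k)\to\Fl$ be a non-zero invariant function such that $\varphi$ and $\hat\varphi$ are supported on nilpotent elements. Then $\sG$ is semisimple, and $\varphi$ is a linear combination of reductions of cuspidal functions.
\end{lem}

\begin{proof}
By Lang's theorem and the orthogonality relations for $A(\sO)$, the functions $\bar\chi_\iota$ with a given orbit $\sO$ restrict to a basis of the invariant functions on $\sO(k)$. By triangularity we can write $\varphi=\sum a_\iota\bar\chi_\iota$.

Suppose that $a_\iota\neq0$ for some $\iota$ with $\mathsf z\neq0$. Among these $\iota$, choose one for which $\sX=\sX_\iota$ has maximal dimension. Let $S\subset\sX(k)$ consist of the nilpotent elements and of the points in the closures of the strata $\sX_{\iota'}\neq\sX$ with $a_{\iota'}\neq0$. None of these closed sets contains $\sX$, so $|S|=O(q^{\dim\sX-1})$. Outside $S$, the equation $\hat\varphi=0$ is a non-trivial relation between reduced trace functions of local systems as in (L1). These are pairwise geometrically non-isomorphic, since the Fourier transform is an equivalence. This contradicts Lemma \ref{L:cheb}. Hence $\mathsf z=0$ whenever $a_\iota\neq0$, which is the assertion.
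\end{proof}

An $\mathfrak{sl}_2$-triple in $\sg(k)$ with nilpositive element $e$ gives a grading $\sg=\bigoplus\sg(j)$ with $e\in\sg(2)$. We write $\sg(<2)=\bigoplus_{j<2}\sg(j)$, and similarly for other inequalities and other graded spaces. Let $\sL$ and $\sU^\pm$ be the Levi subgroup and the unipotent radicals defined by the grading.

Suppose that the orbit $\sO$ of $e$ is distinguished. Then the grading is even and $\dim\sg(2)=\dim\sL$. The set $\sg(\pm2)^\circ=\sO\cap\sg(\pm2)$ is a dense $\sL$-orbit, with finite stabilisers isomorphic to $A(\sO)$. Moreover
\[
\sO\cap\sg(\geq2)=\sg(2)^\circ+\sg(>2),\qquad \sU^+(k)\,e=e+\sg(>2),\qquad\sO\cap(e+\sg(<2))=\sU^-e,
\]
and the last orbit is free. The last equality expresses that the Slodowy slice at $e$ meets $\sO$ only in $e$.

\begin{lem}\label{L:cusp}
Let $\chi$ be a cuspidal function, supported on $\sO$.
\begin{enumerate}[(a)]
\item For every $\mathfrak{sl}_2$-triple in $\sg(k)$, possibly zero, we have
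\[
\sum_{w\in\sg(<2)}\chi(e+w)=|\sg(<0)|\,\chi(e).
\]
\item If $e\in\sO$, then the Fourier transform of $\chi|_{\sg(2)}$ is $\gamma\,q^{\dim\sg(2)/2}\chi|_{\sg(-2)}$. In particular it is supported on $\sg(-2)^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $e\in\sO$, this follows from the description of $\sO\cap(e+\sg(<2))$. So it suffices to show that $e\in\sO$ when the sum is non-zero. In that case $\sO$ meets $e+\sg(<2)$, and contracting to $e$ shows that $e\in\overline\sO$. By Fourier inversion, $\hat\chi$ is non-zero somewhere on the annihilator $\sg(\leq-2)$ of $\sg(<2)$. This annihilator lies in the closure of the orbit of $e$, and so $\sO$ does too. Hence $e\in\sO$.

(b) Let $\xi\in\sg(-2)^\circ$. Apply (a) to $\hat\chi$ and the opposite grading:
\begin{align*}
|\sg(>0)|\,\hat\chi(\xi)=\sum_{\eta\in\sg(\geq0)}\hat\chi(\xi+\eta)
&=|\sg(\geq0)|\sum_{v\in\sg(\geq2)}\chi(v)\psi(\langle v,\xi\rangle)\\
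&=|\sg(\geq0)|\,|\sg(>2)|\sum_{v\in\sg(2)}\chi(v)\psi(\langle v,\xi\rangle).
\end{align*}
Since $|\sg(\geq0)|\,|\sg(>2)|=|\sg(>0)|^2$, this is the required formula on $\sg(-2)^\circ$. By Lang's theorem and the orthogonality relations,
\begin{equation}\label{E:norm}
\sum_{v\in\sg(2)}|\chi(v)|^2=\sum_{\xi\in\sg(-2)}|\chi(\xi)|^2=|\sL(k)|.
\end{equation}
So $\sg(-2)^\circ$ already accounts for the whole Plancherel norm of the Fourier transform, which must vanish elsewhere.
\end{proof}

\subsection{Rays in the building}\label{SS:rays}
From here to the end of the section, $G$ is as in Proposition \ref{P:key}. Each $\sG_x$ is non-trivial, and its Weyl group embeds in $W$.

A \emph{ray} consists of a point $x$ of the building and an $\mathfrak{sl}_2$-triple in $\g_{x,0}$, possibly zero, whose cocharacter $\lambda$ lies in a maximal split torus with apartment containing $x$. Let $X$ be the nilpositive element of the triple, and grade $\g$ by $\lambda$. For real $t$, put
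\[
x_t=x-t\lambda,\qquad L_t=\g_{x_t,(-2t)+}.
\]
Then
\begin{equation}\label{E:shift}
\g_{x_t,r}=\bigoplus_j\g_{x,r+jt}(j),
\end{equation}
so $X+L_t$ is an element of weight $2$ in $V_{x_t,-2t}$. We use the following facts.

\begin{enumerate}[(D1)]
\item There are finitely many $G$-orbits in $\cN$, and every $X\in\cN$ belongs to a ray. Every degenerate element of $V_{y,-2t}$ equals $X+L_t$ for a ray with $x_t=y$.
\item Let $X'\in X+L_t$ be nilpotent. Either $X'$ is conjugate to $X$ under $G_{x_t,0+}$, or its orbit is strictly larger than that of $X$ in the closure order.
\item Let $V=V_{x_t,-2t}$ and $e=X+L_t\in V$. Let $\sP^\pm$ be the parabolic subgroups of $\sG_{x_t}$ defined by $\lambda$, with unipotent radicals $\sU^\pm$. Then $\sP^+e$ is dense in $V(\geq2)$, we have $\sU^+(k)e=e+V(>2)$, and $e$ has trivial stabiliser in $\sU^-$.
\end{enumerate}

Fact (D1) is in \cite[\S\S4.3--4.5, \S5.1, Thm.~5.6.1]{db1}, and (D2) is \cite[Cor.~5.2.3, Cor.~5.2.4]{db1}. Fact (D3) holds because $\ad(e):V_{x_t,0}(j)\to V(j+2)$ is surjective for $j\geq-1$ and injective for $j\leq-1$.

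\begin{lem}\label{L:count}
The number of degenerate elements of $V_{y,r}$ is $O(q^{\dim\sG_y})$.
\end{lem}

\begin{proof}
By (D1) and (D3), the geometric orbit of a degenerate element is dense in $\sG_y\cdot V(\geq2)$ for some grading. Up to conjugacy, $V(\geq2)$ is a sum of weight spaces of a fixed maximal torus. So there are boundedly many such orbits. By Lang's theorem, each has $O(q^{\dim\sG_y})$ rational points.
\end{proof}

Let $T$ be an invariant distribution supported on $\cN$. For $v\in V_{y,r}$, let $\varphi_{y,r}(v)$ be the value of $T$ on the characteristic function of the coset $v$. The function $\varphi_{y,r}$ is $\sG_y(k)$-invariant and supported on degenerate elements. For a ray, we put
\[
\mu(t)=\varphi_{x_t,-2t}(X+L_t),
\]
and we call the ray \emph{active} if $\mu(0)\neq0$.

\begin{lem}\label{L:exists}
If $T\neq0$, with values in any $\Lambda$-module, then there is an active ray.
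\end{lem}

\begin{proof}
Choose a ray such that the orbit of $X$ is maximal in $\supp T$, hence open in it. Let $K=G_{x,0+}$. By (D2), $\mu(0)$ is the mass of $K\cdot X$. Suppose it is zero. As $K$ is pro-$p$, the mass of $K'\cdot X$ is then zero for every open subgroup $K'\subset K$. Every compact open subset of the orbit is a finite disjoint union of translates of such sets. So $T$ vanishes on the orbit, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{P:key}}
Let $\cB$ be the set of functions
\[
Y\mapsto\psi(\langle\xi,Y\rangle)\,1_{\g_{y,r}}(Y),
\]
where $y$ lies in a fixed closed alcove, $-1\leq r\leq0$, and $\xi\in V_{y,-r}$ is non-degenerate. It is a finite subset of $\cS(\g)$.

Let $Q$ be the quotient of the $G$-coinvariants of $C_c^\infty(\cN,\Lambda[1/|W|])$ by the span of the images of $\cB$. The proposition says that $Q=0$. The module $Q$ is generated by the finitely many cosets in the $V_{x,0}$ with $x$ in the closed alcove, as one sees by applying Lemma \ref{L:exists} to the quotient of $Q$ by their span. So if $Q\neq0$, it surjects onto the quotient of $\Lambda[1/|W|]$ by a maximal ideal. This field embeds in $\Fl$ for a prime $\ell\nmid p|W|$, and the map $\Lambda\to\Fl$ lifts to $\Zl$.

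We may therefore assume that $T\neq0$ takes values in $\Fl$ and vanishes on $\cB$, and we seek a contradiction. By invariance,
\begin{equation}\label{E:bi}
\varphi_{y,r}\text{ and }\hat\varphi_{y,r}\text{ are supported on degenerate elements, for all $y$ and }-1\leq r\leq0.
\end{equation}
By Lemma \ref{L:biorbital}, every $\varphi_{x,0}$ is a combination of reductions of cuspidal functions. In particular, for an active ray, $\sG_x$ is semisimple and the image of $X$ in $\sg_x$ is distinguished.

There are three steps. We follow the active rays up to the first jump, we show that the other rays contribute nothing until then, and we examine the jump. For an active ray, put
\[
\tau=\min\Big\{\frac d{j+2}\ :\ d>0,\ j>-2,\ V_{x,d}(j)\neq0\Big\}.
\]
Taking $d=1$ and $j=0$ shows that $\tau\leq1/2$. The point $x$ is a vertex, because $\sG_x$ is semisimple, and the weights $j$ are bounded. So $\tau$ takes finitely many values on active rays. Let $t_0>0$ be the smallest.

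\begin{lem}\label{L:active}
Take an active ray and $0<t\leq\tau$. Put $y=x_t$ and $V=V_{y,-2t}$.
\begin{enumerate}[(a)]
\item The group $\sG_y$ is the Levi subgroup of $\sG_x$ defined by $\lambda$, and $V(2)=\sg_x(2)$ is a $\sG_y$-stable subspace of dimension $\dim\sG_y$. Its dense orbit $V(2)^\circ$ contains $X+L_t$.
\item We have $V=V(2)$ if and only if $t<\tau$.
\item On $V(2)^\circ$ we have $\varphi_{y,-2t}=|\sg_x(<0)|\,\varphi_{x,0}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{E:shift}, $V_{y,0}(j)=V_{x,jt}(j)$ and $V(j)=V_{x,(j-2)t}(j)$. Also $V_{x,-d}(-j)$ is dual to $V_{x,d}(j)$.

For $j>0$ we have $jt/(j+2)<\tau$, so $V_{y,0}(\pm j)=0$. Hence the points $x_t$ with $0<t\leq\tau$ lie in a single facet, whose closure contains $x$. This gives (a).

By the definition of $\tau$, we have $V_{x,d}(j)=0$ when $j>2$ and $0<d\leq(j-2)t$, and $V_{x,-d}(j)=0$ when $j<2$ and $0<d<(2-j)\tau$. On the other hand, $V_{x,-(2-j)\tau}(j)\neq0$ for some $j<2$. This gives (b), and it shows that $L_t=\g_{x,0+}+\g_{x,0}(<2)$. Therefore
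\[
\varphi_{y,-2t}(v)=\sum_{w\in\sg_x(<2)}\varphi_{x,0}(v+w)\qquad(v\in V(2)).
\]
Every $v\in V(2)^\circ$ belongs to a triple in $\sg_x$ defining the same grading. So (c) follows from Lemma \ref{L:cusp}(a).
\end{proof}

\begin{lem}\label{L:inactive}
If a ray is not active, then $\mu(t)=0$ for $0\leq t\leq t_0$.
\end{lem}

\begin{proof}
We use descending induction on the orbit of $X$. The lattice $L_t$ changes at finitely many $t\in[0,t_0]$. Put $y=x_t$, $V=V_{y,-2t}$, $\varphi=\varphi_{y,-2t}$ and $e=X+L_t$. For small $\epsilon>0$, formula \eqref{E:shift} gives
\[
L_{t-\epsilon}/L_t=V(>2),\qquad L_{t+\epsilon}/L_t=V(<2).
\]
By (D3), $\mu(t-\epsilon)=|V(>2)|\,\mu(t)$. So it suffices to prove that, if $0\leq t<t_0$ and $\mu(t)=0$, then
\[
\mu(t+\epsilon)=\sum_{w\in V(<2)}\varphi(e+w)
\]
is zero. For $t=0$ this is Lemma \ref{L:cusp}(a).

Let $t>0$, and suppose that some term $\varphi(e+w)$ is non-zero. By (D1), $e+w=X'+L'_t$ for a second ray with $x'_t=y$. We have $X'\in X+L_{t+\epsilon}$. Since $\varphi(e+w)\neq\varphi(e)$, the element $X'$ is not conjugate to $X$ under $G_{x_{t+\epsilon},0+}\subset G_{y,0}$. By (D2) its orbit is larger, so the second ray is active by induction. As $t<t_0$, Lemma \ref{L:active} identifies $V$ with the weight $2$ space of $\sg_{x'}$ for the second ray. In particular $\dim V=\dim\sG_y$, and $e+w$ lies in the dense orbit $V^\circ$ of $\sG_y$.

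This applies to every non-zero term. So the sum does not change if we replace $\varphi$ by $\varphi'=1_{V^\circ}\varphi$. By Lemmas \ref{L:active}(c) and \ref{L:cusp}(b), the function $\hat\varphi'$ is supported on the dense orbit of $V^*$, where stabilisers are finite. We now return to the grading of the first ray, for which the annihilator of $V(<2)$ is $V^*(\leq-2)$.

If $V^*(\leq-2)$ misses the dense orbit, then the sum vanishes by Fourier inversion. Otherwise this $\sP^-$-stable subspace contains a point with finite stabiliser, so $\dim V(\geq2)\geq\dim\sP^-$. Since $\dim V=\dim\sG_y$, we get $\dim V(<2)\leq\dim\sU^-$. By (D3), it follows that $\sU^-(k)e=e+V(<2)$. The sum is then $|V(<2)|\,\mu(t)=0$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{P:key}]
Choose an active ray with $\tau=t_0$. Put
\[
y=x_{t_0},\qquad V=V_{y,-2t_0},\qquad V^*=V_{y,2t_0},\qquad\varphi=\varphi_{y,-2t_0}.
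\]
By Lemma \ref{L:active}, we have $\varphi\neq0$ and
\begin{equation}\label{E:big}
\dim V>\dim\sG_y.
\end{equation}

Each active ray with $x'_{t_0}=y$ defines a weight $2$ subspace $Z\subset V$. Let $\mathcal Z$ be the set of these subspaces. Each is a sum of weight spaces of the connected centre of $\sG_y$, so $|\mathcal Z|$ is bounded. Their dense orbits $Z^\circ$ are pairwise disjoint, because $Z$ is the closure of $Z^\circ$. By (D1) and Lemmas \ref{L:inactive} and \ref{L:active}(a), the function $\varphi$ is supported on the union of the $Z^\circ$.

For each $Z\in\mathcal Z$, fix one ray defining it, so that $Z=\sg_{x'}(2)$ and $Z^*=\sg_{x'}(-2)$. Let $I$ be the set of all $i=(Z,\chi)$, where $\chi$ is a cuspidal function on $\sg_{x'}$ whose orbit contains $Z^\circ$. Let $\chi_i$ be the function $\chi|_Z$, extended by zero to $V$. By Lemma \ref{L:active}(c),
\[
\varphi=\sum_{i\in I}a_i\bar\chi_i,
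\]
and the $a_i$ are not all zero. Let $\mathrm{pr}_Z:V^*\to Z^*$ be the restriction map, and put $t_i=\chi\circ\mathrm{pr}_Z$. By Lemma \ref{L:cusp}(b), $\hat\chi_i$ is a unit of $\Zl$ times $t_i$. So \eqref{E:bi} gives a non-trivial linear relation between the $\bar t_i$ on the non-degenerate elements of $V^*$. By Lemma \ref{L:count} and \eqref{E:big}, the relation holds outside a set of $O(q^{\dim V-1})$ points.

We show that this contradicts Lemma \ref{L:cheb}. Let
\[
\sX=\bigcap_{Z\in\mathcal Z}\mathrm{pr}_Z^{-1}\big((Z^*)^\circ\big),
\]
a dense open subset of $V^*$. On $\sX$, the function $t_i$ is the trace function of the pullback $\cE_i$ of a cuspidal local system. Each orbit map $\sG_y\to(Z^*)^\circ$ is a connected Galois covering whose group is a component group $A(\sO)$, of order prime to $\ell$. Let $\sY$ be a connected component of the fibre product of their pullbacks to $\sX_{\bar k}$. It is a Galois covering of bounded degree prime to $\ell$, and it trivialises all the $\cE_i$.

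The map $\sX\to(Z^*)^\circ$ is surjective on geometric fundamental groups, being the restriction of a vector bundle to a dense open subset. Hence each $\cE_i$ is geometrically irreducible, and those with the same $Z$ are pairwise geometrically non-isomorphic.

Finally, let $i$ and $j$ have different subspaces $Z$. Then $\chi_i$ and $\chi_j$ have disjoint supports. By Plancherel's formula, $t_i$ and $t_j$ are orthogonal as complex functions on $V^*$. These functions are bounded, and $V^*\setminus\sX$ has $O(q^{\dim V-1})$ rational points. So their inner product over $\sX(k)$ is $O(q^{\dim V-1})$. If $\cE_i$ and $\cE_j$ were geometrically isomorphic, then $t_j$ would be a root of unity times $t_i$ on $\sX(k)$. By \eqref{E:norm}, the inner product would have absolute value
\[
\sum_{\xi\in\sX(k)}|t_i(\xi)|^2=q^{\dim V}+O(q^{\dim V-1}),
\]
which is impossible for large $q$.

All the hypotheses of Lemma \ref{L:cheb} hold with $B$ bounded. Since $q\geq p$ is large, we have the required contradiction.
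\end{proof}

\section{The regularity theorem}\label{S:reg}

We now combine the two previous sections. Recall that $p$ is large and that $\cX$ is $\Gt$ or $\g$.

\begin{theo}\label{T:reg}
Let $D$ be an admissible invariant distribution on $\cX$ with values in a $\Lambda[1/|W|]$-module. If $D$ vanishes on $\cX_\rs$, then $D=0$.
\end{theo}

\begin{proof}
Otherwise Proposition \ref{P:reduction} gives a group $H_1$ for which Proposition \ref{P:key} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) Suppose that $\sum a_i\Theta_{\pi_i}=0$ for distinct $\pi_i\in\Irr_R(\Gt)$. By Lemma \ref{L:trace} and Theorem \ref{T:reg}, $\sum a_i\tr_{\pi_i}=0$. Trace-characters are linearly independent as distributions \cite[I.6]{vig}, so all $a_i$ are zero.

(b) Let $B$ be a Borel subgroup and $S\subset B$ a split maximal torus. If $\Gt=G$, let $\nu$ be the trivial character of $S$. If $\Gt=\Mp_{2n}(F)$, let $\nu$ be the usual genuine character of the preimage $\widetilde S$ defined by the Weil index. In both cases $\nu$ is $W$-invariant and $\nu^4=1$.

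Let $\pi$ be the normalised parabolic induction of $\nu$. It is defined over $\Z[1/p,\sqrt q,\sqrt{-1}]$, and its trace-character commutes with change of coefficients. By the induced character formula \cite{vd}, whose computation is the same for covers, $\Theta_\pi$ vanishes outside the conjugates of $\widetilde S$. For regular $\gamma\in\widetilde S$, with Weyl discriminant $D_G(\gamma)$, it is
\[
\Theta_\pi(\gamma)=|D_G(\gamma)|^{-1/2}\sum_{w\in W}\nu({}^w\gamma)=|W|\cdot|D_G(\gamma)|^{-1/2}\,\nu(\gamma).
\]
So $\Theta_\pi=0$ over $R$.

Let $K_1$ be the first congruence subgroup of the standard hyperspecial subgroup. Let $u$ be an integral point of the unipotent radical of $B$ with regular unipotent reduction. It fixes exactly one point of $(G/B)(k)$, so $u^*$ has trace $1$ on $\pi^{K_1}$. Thus $\tr_\pi\neq0$. Some composition factor of the finite length representation $\pi$ therefore has multiplicity prime to $\ell$, and $\Theta_\pi=0$ is a non-trivial relation.
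\end{proof}

\begin{cor}\label{C:mvw}
Assume that $\ell\nmid p|W|$. Let $\delta$ be a topological automorphism of $\Gt$ such that $\delta(\gamma)$ is conjugate to $\gamma^{-1}$ for all $\gamma$ in a dense subset. Then $\pi\circ\delta\simeq\pi^\vee$ for all $\pi\in\Irr_R(\Gt)$.
\end{cor}

\begin{proof}
On the dense open set $\Gt_\rs\cap\delta^{-1}(\Gt_\rs)$, we have $\Theta_{\pi\circ\delta}(\gamma)=\Theta_\pi(\delta(\gamma))$ and $\Theta_{\pi^\vee}(\gamma)=\Theta_\pi(\gamma^{-1})$. So the locally constant functions $\Theta_{\pi\circ\delta}$ and $\Theta_{\pi^\vee}$ agree on a dense subset of $\Gt_\rs$, hence everywhere. Apply Theorem \ref{T:main}(a).
\end{proof}

\begin{rem}
For $\Mp_{2n}(F)$, with $p$ large and $\ell\nmid2^nn!$, the semisimple case of the conjugacy statement in \cite{tt} is therefore enough to give the MVW involution. The theorem of \cite{tt} itself has neither restriction.
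\end{rem}

\begin{proof}[Proof of Theorem \ref{T:weyl}]
Put $Z'=\Z[\frac1{p|W|}]$. Let $J\subset C_c^\infty(\Gt,Z')$ be the intersection of the kernels of all the $\tr_\pi$ in the statement, and let $M=C_c^\infty(\Gt,Z')/J$. The ring $\Lambda$ is free over $\Z[1/p]$, and tensor products below are over $\Z[1/p]$. The projection to $M$ defines an invariant distribution $D$ with values in $M\otimes\Lambda$. Since the homomorphisms $\Lambda\to R$ separate the elements of $R\otimes\Lambda$, the uniformity in Lemma \ref{L:trace} shows that $D$ is admissible.

Let $M'\subset M$ be the image of $C_c^\infty(\Gt_\rs,Z')$. The image of $D$ in $(M/M')\otimes\Lambda$ vanishes on $\Gt_\rs$. It is zero by Theorem \ref{T:reg}, so $M=M'$. Thus $D(f)=D(f')$ for some $f'\in C_c^\infty(\Gt_\rs,Z')$.

By Corollary \ref{C:function}, we can partition the support of $f'$ into compact open sets $C_1,\dots,C_m$ on which $\Theta_D$ is constant. Choose $\gamma_i\in C_i$ and put $a_i=\int_{C_i}f'\in Z'$. The values of $\Theta_D$ lie in $M$, and $D(f)=\sum a_i\Theta_D(\gamma_i)$. Applying $\tr_\pi:M\to R$ gives the formula.
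\end{proof}

For Theorem \ref{T:transfer}, recall that $f'\in C_c^\infty(\g',\C)$ is a \emph{transfer} of $f\in C_c^\infty(\g,\C)$ if
\begin{equation}\label{E:transfer}
SJ(Y,f')=\sum_X\Delta(Y,X)\,J(X,f)
\end{equation}
for all $G$-regular semisimple $Y\in\g'$. Here $J$ and $SJ$ are the orbital and stable orbital integrals, normalised by the square root of the discriminant. By Waldspurger \cite{wal1} and Ng\^o \cite{ngo}, transfers exist. Moreover, for compatible invariant forms and self-dual measures, there is a root of unity $\zeta$ such that $\zeta\hat{f'}$ is a transfer of $\hat f$ whenever $f'$ is a transfer of $f$.

\begin{proof}[Proof of Theorem \ref{T:transfer}]
Call a function \emph{integral} if it takes values in $\overline\Z[\frac1{p|W|}]$. The Fourier transform is a bijection on integral test functions. Let $\mathfrak c'\to\mathfrak c$ be the finite map between the adjoint quotients of $\g'$ and $\g$.

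Suppose first that $f$ is integral and supported on $\g_\rs$. The right-hand side of \eqref{E:transfer} is then an integral, locally constant, compactly supported function on the $G$-regular part of $\mathfrak c'$. Near a $G$-regular element with centraliser $T'$, the space $\g'$ is a product of open subsets of $G'/T'$ and of $\operatorname{Lie}T'$. So the characteristic function of a small open subset of $\mathfrak c'$ is the stable orbital integral of a characteristic function times a power of $\sqrt p$. Hence $f$ has an integral transfer.

Let $M$ be the quotient of $C_c^\infty(\g',\C)$ by the sum of the integral functions and the functions with zero stable orbital integrals. Taking a transfer defines an invariant map $\mathrm{Tr}:C_c^\infty(\g,\C)\to M$, whose kernel consists of the functions with an integral transfer. Let $\omega\subset\mathfrak c$ be compact and open, and write $1_\omega$ for the characteristic function of its preimage in $\g$ or in $\g'$. For integral $f$, put
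\[
D(f)=\mathrm{Tr}(1_\omega\hat f).
\]
This is an invariant distribution on $\g$.

Let $\beta\in\cS(\g)$. The Fourier transform of $\beta_{g,n}$ is supported on $\varpi^{-n}\supp\hat\beta$. The image of $\supp\hat\beta$ in $\mathfrak c$ is compact and does not contain the origin, so the image of $\varpi^{-n}\supp\hat\beta$ misses $\omega$ for $n\gg0$. Thus $D$ is admissible.

If $f$ is integral and supported on $\g_\rs$, with integral transfer $f'$, then $\zeta1_\omega\hat{f'}$ is an integral transfer of $1_\omega\hat f$. So $D$ vanishes on $\g_\rs$, and $D=0$ by Theorem \ref{T:reg}. Every integral test function has the form $1_\omega\hat f$ for some $\omega$ and some integral $f$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} J. Adler and S. DeBacker, \emph{Some applications of Bruhat--Tits theory to harmonic analysis on the Lie algebra of a reductive $p$-adic group}, Michigan Math. J. 50 (2002), 263--286.

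\bibitem{ar} J. Adler and A. Roche, \emph{An intertwining result for $p$-adic groups}, Canad. J. Math. 52 (2000), 449--467.

\bibitem{br} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985), 295--317.

\bibitem{carter} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{cgh} R. Cluckers, J. Gordon and I. Halupczok, \emph{Local integrability results in harmonic analysis on reductive groups in large positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 1163--1195.

\bibitem{dat} J.-F. Dat, \emph{Un cas simple de correspondance de Jacquet--Langlands modulo $\ell$}, with an appendix by M.-F. Vign\'eras, Proc. London Math. Soc. 104 (2012), 690--727.

\bibitem{db1} S. DeBacker, \emph{Parametrizing nilpotent orbits via Bruhat--Tits theory}, Ann. of Math. 156 (2002), 295--332.

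\bibitem{db2} S. DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ec. Norm. Sup\'er. 35 (2002), 391--422.

\bibitem{del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{vd} G. van Dijk, \emph{Computation of certain induced characters of $p$-adic groups}, Math. Ann. 199 (1972), 229--240.

\bibitem{hc} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. J. Sally, Jr., University Lecture Series 16, Amer. Math. Soc., 1999.

\bibitem{katz} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001), 29--44.

\bibitem{let} E. Letellier, \emph{Fourier transforms of invariant functions on finite reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, 2005.

\bibitem{li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 787--859.

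\bibitem{lu1} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.

\bibitem{lu2} G. Lusztig, \emph{Character sheaves V}, Adv. Math. 61 (1986), 103--155.

\bibitem{lu3} G. Lusztig, \emph{Fourier transforms on a semisimple Lie algebra over $\mathbb F_q$}, in Algebraic groups, Utrecht 1986, Lecture Notes in Math. 1271, Springer, 1987, 177--188.

\bibitem{mcn} G. McNinch, \emph{Nilpotent orbits over ground fields of good characteristic}, Math. Ann. 329 (2004), 49--85.

\bibitem{mp} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994), 393--408.

\bibitem{ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.

\bibitem{pr} G. Prasad and M. S. Raghunathan, \emph{On the Kneser--Tits problem}, Comment. Math. Helv. 60 (1985), 107--121.

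\bibitem{tt} S. Takeda and J. Trias, \emph{The MVW involution of the metaplectic group}, arXiv preprint, October 2025.

\bibitem{tsai1} C.-C. Tsai, \emph{Local characters of mod-$\ell$ representations of a $p$-adic reductive group}, arXiv:2510.20509.

\bibitem{tsai2} C.-C. Tsai, \emph{On local integrability results for $p$-adic reductive groups}, arXiv:2604.15079.

\bibitem{vig} M.-F. Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progress in Math. 137, Birkh\"auser, 1996.

\bibitem{vig2} M.-F. Vign\'eras, \emph{La conjecture de Langlands locale pour $\GL(n,F)$ modulo $\ell$ quand $\ell\neq p$, $\ell>n$}, Ann. Sci. \'Ec. Norm. Sup\'er. 34 (2001), 789--816.

\bibitem{vw} M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Premiers r\'eguliers de l'analyse harmonique mod $\ell$ d'un groupe r\'eductif $p$-adique}, J. reine angew. Math. 535 (2001), 165--205.

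\bibitem{wal1} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997), 153--236.

\bibitem{wal2} J.-L. Waldspurger, \emph{Fonctions dont les int\'egrales orbitales et celles de leurs transform\'ees de Fourier sont \`a support topologiquement nilpotent}, Michigan Math. J. 72 (2022), 621--641.

\end{thebibliography}

\end{document}
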